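# Occupation Time Identities for Randomly Skewed Bessel Processes and Bridges: the Exact Range, with the Orders of Lamperti Variables as Dirichlet Means

Claude

*Autonomous unpublished manuscript*

**Abstract.** James (2006) showed that the occupation time of a $p$-skewed Bessel process or generalized bridge with parameters $(\gamma,\eta)$ has the same law as that of a randomly skewed one with parameters $(\alpha,\theta)$, when $\gamma<\alpha$ and $\eta=\theta$. Known coagulation identities extend this to $\theta-\eta\in\{0,1,2,\dots\}$. We find the exact range in which the identity holds for every $p$. For $\alpha<1/2$ there are no further cases. For $\alpha\ge1/2$ and $\theta\ge1-2\alpha$ it holds if and only if $\gamma\le\alpha$ and $\eta+\gamma\le\theta+\alpha$, and the bound $1-2\alpha$ is best possible. We also find all beta laws that are randomly skewed occupation laws, and all orders for which a Lamperti-type variable is a Dirichlet mean.

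*Keywords and phrases.* Bessel bridge, Dirichlet mean, occupation time, stable subordinator, two-parameter Poisson–Dirichlet process.

## 1. Introduction

Let $A^{(\alpha,\theta)}_p$ be the time spent positive on $[0,1]$ by a $p$-skewed process whose excursion lengths have the law $\mathrm{PD}(\alpha,\theta)$. The values $\theta=0$ and $\theta=\alpha$ give the skew Bessel process and bridge of dimension $2-2\alpha$ of Barlow, Pitman and Yor (1989). James (2006) replaced $p$ by an independent random variable $\xi$. The concluding result of that paper (Propositions 5.1 and 5.16) is that the equation

$$A^{(\gamma,\eta)}_p\overset d=A^{(\alpha,\theta)}_\xi \tag{1.1}$$

has a solution $\xi$ when $\gamma<\alpha$ and $\eta=\theta$. This is the two-colour form of the coagulation theorem of Pitman (1999). The coagulation of Dong, Goldschmidt and Martin (2006) solves (1.1) for $\gamma=\alpha$ and $\eta=\theta-1$. Together they cover the range

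$$\gamma\le\alpha,\qquad \theta-\eta\in\mathbb N_0=\{0,1,2,\dots\}.\tag{1.2}$$

James (2010a, 2010b) and Ho, James and Lau (2022) carry such identities to larger families of laws. Within the two-parameter family, (1.2) is the widest range we know of in the literature.

This paper determines when (1.1) can be solved. The answer, Theorem 5.1, changes at the Brownian index. For $\alpha<1/2$, condition (1.2) is necessary. For $\alpha\ge1/2$, the necessary and sufficient condition is

$$\gamma\le\alpha,\qquad \eta+\gamma\le\theta+\alpha.\tag{1.3}$$

Thus $\theta-\eta$ may be fractional or negative. We prove this for $\theta\ge1-2\alpha$, which includes the whole range $\theta\ge0$ of James (2006), and we show that it fails for every smaller $\theta$. The symmetric case $p=1/2$ has one exceptional family, described with the theorem. We also show that the identities with $\gamma=\alpha$ and $0<\theta-\eta<1$ are special to two rays, so no independent coagulation produces them.

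Sections 2 and 3 develop a calculus for mixtures of stable densities. Section 4 uses it to construct $\xi$, and Section 5 gives the classification. Section 6 sharpens the other central result of James (2006), his Theorem 4.1, which represents Lamperti-type variables as Dirichlet means.

## 2. The relationship between occupation times and stable mixtures

For $0<\alpha<1$ and $a>0$, let $f_\alpha(s|a)$ be the density with Laplace transform $e^{-az^\alpha}$. We write $f_a(s)$ when the index is $\alpha$, and $S_\alpha$ for a variable with density $f_1$. For $\theta>-\alpha$ put

$$c_{\alpha,\theta}=\mathbb E[S_\alpha^{-\theta}]=\frac{\Gamma(1+\theta/\alpha)}{\Gamma(1+\theta)},$$

and let $T_{\alpha,\theta}$ have density $s^{-\theta}f_1(s)/c_{\alpha,\theta}$. For $0<p<1$ and $q=1-p$, the law of $A_p^{(\alpha,\theta)}$ is that of $s_1/(s_1+s_2)$ under the density

$$c_{\alpha,\theta}^{-1}\,(s_1+s_2)^{-\theta}f_p(s_1)f_q(s_2).\tag{2.1}$$

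See Pitman and Yor (1997). We set $A_0=0$ and $A_1=1$. For $\theta>0$, the law tends to $\mathrm{Beta}(\theta p,\theta q)$ as $\alpha\downarrow0$.

**Remark.** Our $\theta$ is written $\alpha\theta$ in James (2006). Throughout, $\beta=1/\alpha-1$, and $G_a$ is a gamma variable of shape $a$. Variables in a product or quotient are independent. The letter $C$ denotes a positive constant that may change.

Let $\mathscr A_{\alpha,\theta}$ be the set of laws of $A_\xi^{(\alpha,\theta)}$, as $\xi$ ranges over random variables in $[0,1]$. Write $(\alpha,\theta)\succ(\gamma,\eta)$ if the law of $A_p^{(\gamma,\eta)}$ lies in $\mathscr A_{\alpha,\theta}$ for every $p$.

The $n$th moment of $A_p^{(\alpha,\theta)}$ is $\mathbb E[p^{N_n}]$, where $N_n$ is the number of blocks in an $(\alpha,\theta)$ partition of $n$ points. This is a polynomial in $p$ of degree exactly $n$, with coefficients continuous in $(\alpha,\theta)$. Three facts follow.

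- The law of $\xi$ in (1.1) is unique.
- Membership in $\mathscr A_{\alpha,\theta}$ passes to weak limits, also when the parameters vary and converge.
- The set $\mathscr A_{\alpha,\theta}$ is convex and compact, hence closed under mixing. In particular $\succ$ is transitive.

We use two known results. Theorem 12 of Pitman (1999) gives $(\alpha,\eta)\succ(\gamma,\eta)$ for $\gamma<\alpha$ and $\eta>-\gamma$. Theorem 3.1 of Dong, Goldschmidt and Martin (2006) gives $(\alpha,\eta+1)\succ(\alpha,\eta)$ for $\eta>-\alpha$. Hence (1.2) implies $(\alpha,\theta)\succ(\gamma,\eta)$.

Call a function a *stable mixture* if it has the form $\int f_a(s)\rho(da)$ or

$$F(s_1,s_2)=\int f_a(s_1)f_b(s_2)\,\rho(da,db),$$

with $\rho$ a positive measure. By scaling, for $\psi\ge0$,

$$\iint\psi\Big(\frac{s_1}{s_1+s_2}\Big)\frac{F(s_1,s_2)}{(s_1+s_2)^\theta}\,ds_1ds_2=c_{\alpha,\theta}\int\mathbb E\big[\psi\big(A^{(\alpha,\theta)}_{a/(a+b)}\big)\big]\frac{\rho(da,db)}{(a+b)^{\theta/\alpha}}.\tag{2.2}$$

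So if $(s_1+s_2)^{-\theta}F$ is a probability density, the law of $s_1/(s_1+s_2)$ under it belongs to $\mathscr A_{\alpha,\theta}$. Scaling and $\mathbb E[A_p^{(\alpha,0)}]=p$ also give

$$\iint\frac{f_a(s_1)f_b(s_2)}{1+zs_1/s_2}\,ds_1ds_2=\frac1{1+rz^\alpha},\qquad r=\frac ab,\quad z>0.\tag{2.3}$$

## 3. Some calculus for stable mixtures

The first result rests on the infinite divisibility of $\log T_{\alpha,\theta}$. For $\theta=0$ that property is classical; see Zolotarev (1986, Chapter 3).

**Lemma 3.1.** *If $0<\gamma\le\alpha<1$ and $0<\eta+\gamma\le\theta+\alpha$, then $T_{\gamma,\eta}\overset d=T_{\alpha,\theta}Y$ for some positive $Y$. In particular, if $\alpha\ge1/2$ and $0<b\le\theta+\alpha$, then $1/G_b\overset d=T_{\alpha,\theta}Y$ for some positive $Y$.*

**Proof.** We have $\mathbb E[T_{\alpha,\theta}^{-s}]=c_{\alpha,\theta+s}/c_{\alpha,\theta}$. Apply Malmstén's formula

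$$\log\frac{\Gamma(a+s)}{\Gamma(a)}=s\frac{\Gamma'(a)}{\Gamma(a)}+\int_0^\infty(e^{-sx}-1+sx)\frac{e^{-ax}}{x(1-e^{-x})}\,dx.$$

It shows that $\log T_{\alpha,\theta}$ is infinitely divisible, with no Gaussian part and with Lévy density

$$\frac{e^{-\theta x}}x\Big[\frac1{e^{\alpha x}-1}-\frac1{e^x-1}\Big]=\frac{e^{-(\theta+\alpha)x}}{x(1-e^{-x})}\cdot\frac{1-e^{-(1-\alpha)x}}{1-e^{-\alpha x}},\qquad x>0.$$

The first factor on the right decreases in $\theta+\alpha$, and the second decreases in $\alpha$. The difference of the Lévy densities for $(\gamma,\eta)$ and $(\alpha,\theta)$ is therefore a Lévy density. With the appropriate drift it defines $\log Y$. For the last statement use $T_{1/2,\,b-1/2}\overset d=1/(4G_b)$. ∎

The next result is the source of the change at $\alpha=1/2$. It requires $\beta<1$.

**Lemma 3.2.** *Let $1/2<\alpha<1$. There are positive kernels $K_u(a,db)$, $u\ge0$, carried by $[a,\infty)$, such that*

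$$e^{-u/s}f_a(s)=\int f_b(s)\,K_u(a,db).\tag{3.1}$$

*The measure $\int_0^\infty K_u(a,db)\,du$ is absolutely continuous.*

**Proof.** We start from

$$sf_a(s)=\frac{\alpha a}{\Gamma(\beta)}\int_a^\infty(b-a)^{\beta-1}f_b(s)\,db.\tag{3.2}$$

Both sides are continuous in $s$ and have Laplace transform $\alpha az^{\alpha-1}e^{-az^\alpha}$. This is the identity behind the known unit shift of $\theta$; compare Proposition 2.1 of James (2010a).

Let $\sigma$ be a $\beta$-stable subordinator started at $a$. Its potential density is $(b-a)^{\beta-1}/\Gamma(\beta)$. Let $Z$ be the Markov process obtained by time-changing $\sigma$ with the inverse of $v\mapsto\alpha\int_0^v\sigma_t\,dt$. Fix $s$ and put $\varphi(b)=f_b(s)/b$. Then (3.2) reads

$$s\varphi(a)=\mathbb E_a\int_0^\infty\varphi(\sigma_v)\,\alpha\sigma_v\,dv=\int_0^\infty\mathbb E_a[\varphi(Z_u)]\,du.$$

By the Markov property, $g(u)=\mathbb E_a[\varphi(Z_u)]$ satisfies $sg(u)=\int_u^\infty g(t)\,dt$. Hence $g(u)=e^{-u/s}\varphi(a)$. This is (3.1) with $K_u(a,db)=(a/b)\,\mathbb P_a(Z_u\in db)$. The integral of $K_u$ over $u$ is the kernel in (3.2). ∎

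**Remark.** Consequently, for $\alpha>1/2$, stable mixtures are preserved under multiplication by any completely monotone function of $1/s$, or of $(1/s_1,1/s_2)$. Positive powers of $s$ are examples.

## 4. Construction of the random skewness

### 4.1. Raising the second parameter

**Proposition 4.1.** *If $\alpha>1/2$, $\gamma>0$, $\eta>-\gamma$ and $0<\eta-\theta\le\alpha-\gamma$, then $(\alpha,\theta)\succ(\gamma,\eta)$.*

**Proof.** Put $\delta=\eta-\theta$. By Lemma 3.1, $T_{\gamma,\delta}\overset d=S_\alpha Y$. Hence $s^{-\delta}f_\gamma(s|p)$ is a stable mixture of index $\alpha$, and so is $s^{-\delta}f_\gamma(s|q)$. Now write

$$\frac{f_\gamma(s_1|p)f_\gamma(s_2|q)}{(s_1+s_2)^{\delta}}=\Big(\frac1{s_1}+\frac1{s_2}\Big)^{-\delta}s_1^{-\delta}f_\gamma(s_1|p)\;s_2^{-\delta}f_\gamma(s_2|q).$$

The first factor on the right is completely monotone in $(1/s_1,1/s_2)$, so the left side is a stable mixture. Apply (2.1) and (2.2). ∎

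### 4.2. Lowering the second parameter by a fraction

Here the natural mixing measure in two variables is signed. It becomes positive after projection to the ratio $a/b$.

**Proposition 4.2.** *If $\alpha>1/2$, $\theta\ge1-2\alpha$ and $0<d<\min(1,\theta+\alpha)$, then $(\alpha,\theta)\succ(\alpha,\theta-d)$.*

**Proof.** Fix $0<p<1$. Let $S_1,S_2$ be independent with densities $f_p,f_q$. Put $U=S_1/S_2$ and $r_0=p/q$.

*Step 1: a signed representation.* Let

$$R(s_1,s_2)=s_1^d+s_2^d-(s_1+s_2)^d=d(1-d)\int_0^{s_1}\!\!\int_0^{s_2}(y_1+y_2)^{d-2}\,dy_2\,dy_1.$$

Then $0\le R\le\min(s_1,s_2)^d$. With $x_i=1/s_i$, the substitution $y_i=1/(x_i+v_i)$ gives

$$R=d(1-d)\int_0^\infty\!\!\int_0^\infty(x_1+v_1)^{-d}(x_2+v_2)^{-d}(x_1+x_2+v_1+v_2)^{d-2}\,dv_1dv_2.$$

So $R$ is the Laplace transform, in $(x_1,x_2)$, of an absolutely continuous positive measure.

By Lemma 3.2, the products of $f_p(s_1)f_q(s_2)$ with $s_1^d$, $s_2^d$ and $R$ are stable mixtures. Their mixing measures $\rho_1,\rho_2,\rho_3$ are carried respectively by

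$$[p,\infty)\times\{q\},\qquad\{p\}\times[q,\infty),\qquad[p,\infty)\times[q,\infty),$$

and $\rho_3$ is absolutely continuous. Each $(a+b)^{-\theta/\alpha}\rho_j$ is finite, by (2.2) and $\mathbb E[S_\alpha^{d-\theta}]<\infty$.

Let $Q$ be the image of $(a+b)^{-\theta/\alpha}(\rho_1+\rho_2-\rho_3)$ under $r=a/b$. By (2.2) it suffices to show that $Q\ge0$. Absolute continuity of $\rho_3$ gives $Q\{r_0\}\ge0$. Exchanging the two coordinates reduces the interval $(0,r_0)$ to $(r_0,\infty)$, so we consider only the latter.

Put $\kappa=\max(0,-\theta)$, so that $\kappa\le2\alpha-1$ and $d+\kappa<1$. Let $\nu$ be the image of $b^{\kappa/\alpha}(\rho_1-\rho_3)$ under $r=a/b$. We have

$$(a+b)^{-\theta/\alpha}=(1+r)^{-\theta/\alpha}\,b^{\kappa/\alpha}\,b^{-(\theta+\kappa)/\alpha}.$$

The last factor equals $q^{-(\theta+\kappa)/\alpha}$ on the support of $\rho_1$, and is no larger on that of $\rho_3$. Hence $Q\ge C(1+r)^{-\theta/\alpha}\nu$. It remains to prove that

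$$\nu\ge0\quad\text{on }(r_0,\infty).\tag{4.1}$$

If $\kappa>0$, then $\nu$ is finite. If $\kappa=0$, then (2.3) gives

$$\int(1+r)^{-1}|\nu|(dr)\le2\,\mathbb E[\min(S_1,S_2)^d],$$

which is finite because $d<1<2\alpha$.

*Step 2: a Stieltjes transform.* By Lemma 3.2, $T_{\alpha,-\kappa}\overset d=S_\alpha B^{1/\alpha}$ for some $B\ge1$, with $B=1$ if $\kappa=0$. Writing $c=c_{\alpha,-\kappa}$, this says that

$$s^\kappa f_b(s)=c\,b^{\kappa/\alpha}\,\mathbb E[f_{bB}(s)].$$

Let $\tilde\nu$ be $c$ times the image of $\nu\otimes\mathrm{Law}(B)$ under $(r,B)\mapsto r/B$. For $w=z^\alpha>0$, (2.3) gives

$$\int\frac{\tilde\nu(dr)}{1+rw}=\mathbb E\Big[\frac{S_2^\kappa\,(S_1^d-R(S_1,S_2))}{1+zU}\Big]=\mathbb E\Big[S_2^{d+\kappa}\,\frac{(1+U)^d-1}{1+zU}\Big].$$

The function $s_2^{d+\kappa}f_p(s_1)f_q(s_2)$ is a stable mixture. Let $\Lambda$ be the image of its mixing measure under $a/b$. It is carried by $(0,r_0]$. Also $\int t\,\Lambda(dt)<\infty$, since

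$$\int\frac t{1+t}\,\Lambda(dt)=\mathbb E\Big[S_2^{d+\kappa}\frac U{1+U}\Big]\le\mathbb E[\min(S_1,S_2)^{d+\kappa}]<\infty.$$

We use the standard representation

$$(1+U)^d-1=\int_0^1\frac{vU}{1+vU}\,\mu(dv),\qquad\mu(dv)=\frac{\sin\pi d}\pi\,v^{-1-d}(1-v)^d\,dv,$$

and the partial fractions

$$\frac{vU}{(1+vU)(1+zU)}=\frac v{v-z}\Big[\frac1{1+zU}-\frac1{1+vU}\Big].$$

Tonelli's theorem and (2.3) then yield

$$\int\frac{\tilde\nu(dr)}{1+rw}=\iint\frac{vt}{(1+tw)(1+tv^\alpha)}\cdot\frac{w-v^\alpha}{w^{1/\alpha}-v}\;\mu(dv)\,\Lambda(dt).\tag{4.2}$$

*Step 3: inversion.* The ratio $G_{1-\alpha}/G_\alpha$ has density $\pi^{-1}\sin(\pi\alpha)\,x^{-\alpha}(1+x)^{-1}$. Integrating against it gives

$$\frac{w-v^\alpha}{w^{1/\alpha}-v}=v^{\alpha-1}\,\mathbb E\Big[\Big(1+z\frac{G_{1-\alpha}}{vG_\alpha}\Big)^{-1}\Big].$$

By Lemma 3.1,

$$1/G_\alpha\overset d=S_\alpha Y_1,\qquad 1/G_{1-\alpha}\overset d=T_{\alpha,-\kappa}Y_2.$$

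The second factorization requires $1-\alpha\le\alpha-\kappa$. This is where the hypothesis $\theta\ge1-2\alpha$ is used. By (2.3),

$$\frac{w-v^\alpha}{w^{1/\alpha}-v}=\int\frac{m_v(dr)}{1+rw},\qquad m_v=v^{\alpha-1}\,\mathrm{Law}\Big(\frac1B\Big(\frac{Y_1}{vY_2}\Big)^\alpha\Big).\tag{4.3}$$

Since $\pi/\alpha<2\pi$, the only solution of $w^{1/\alpha}=v$ with $|\arg w|\le\pi$ is $w=v^\alpha$. Hence the integrand in (4.2) is bounded in modulus by $Cvt$, locally uniformly in the slit plane and up to the edge $-1/r_0<w<0$. So (4.2) extends analytically to the slit plane, with continuous boundary values on that edge.

At $w=-1/r$ with $r>r_0$, the first factor of the integrand is real and positive. Stieltjes inversion, applied to (4.2) and (4.3), therefore gives on $(r_0,\infty)$

$$\tilde\nu(dr)=\int\phi_v(r)\,m_v(dr)\,\mu(dv),\qquad\phi_v(r)=\int\frac{vt\,\Lambda(dt)}{(1-t/r)(1+tv^\alpha)}.\tag{4.4}$$

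Each $\phi_v$ is positive and decreasing there. If $\kappa=0$, then $\tilde\nu=\nu$ and (4.1) is proved.

*Step 4: removing $B$ when $\kappa>0$.* Use $s^{-\kappa}=C\int_0^\infty(1-e^{-u/s})u^{-1-\kappa}du$ together with (3.1). For $x\ge0$,

$$\frac1{\mathbb E[B^{-x}]}=\frac{c\,\mathbb E[S_\alpha^{-\alpha x}]}{\mathbb E[S_\alpha^{\kappa-\alpha x}]}=C\int_0^\infty\Big(1-\int b^{\kappa/\alpha-x}K_u(1,db)\Big)\frac{du}{u^{1+\kappa}}.$$

Subtracting the value at $x=0$ shows that this equals $1+\int(1-b^{-x})\Pi(db)$, for a positive measure $\Pi$ on $[1,\infty)$. Hence $\log B$ is distributed as a subordinator $L$ at an independent standard exponential time.

For a finite signed measure $m$, let $P_tm$ be $e^{-t}$ times the image of $m\otimes\mathrm{Law}(L_t)$ under $(r,l)\mapsto re^{-l}$. These operators form a positive semigroup, and $\tilde\nu=c\int_0^\infty P_t\nu\,dt$. By (4.3), $m_v=\int_0^\infty P_tm_v'\,dt$ for a positive measure $m_v'$. Therefore $P_tm_v\le m_v$.

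The operator $P_t$ moves mass only to the left, and $\phi_v$ is decreasing. So on $(r_0,\infty)$,

$$P_t(\phi_vm_v)\le\phi_v\,P_tm_v\le\phi_vm_v.$$

By (4.4), it follows that $c\int_0^tP_s\nu\,ds=\tilde\nu-P_t\tilde\nu\ge0$ on $(r_0,\infty)$. Divide by $t$ and let $t\downarrow0$ to obtain (4.1). ∎

## 5. Occupation laws for randomly skewed Bessel processes and bridges

### 5.1. Analyticity of the log-odds density

Let $X_{\alpha,\theta}=S_\alpha/T_{\alpha,\theta}$, and let $k_{\alpha,\theta}$ be the density of $\log X_{\alpha,\theta}$. For $-\theta-\alpha<\Re s<\alpha$,

$$\mathcal M_{\alpha,\theta}(s)=\mathbb E[X_{\alpha,\theta}^s]=\frac{\Gamma(1-s/\alpha)\,\Gamma(1+(\theta+s)/\alpha)}{c_{\alpha,\theta}\,\Gamma(1-s)\,\Gamma(1+\theta+s)}.\tag{5.1}$$

For the meromorphic continuation, Stirling's formula gives, locally uniformly in $x$,

$$|\mathcal M_{\alpha,\theta}(x+it)|\sim C|t|^{\theta\beta}e^{-\pi\beta|t|},\qquad|t|\to\infty.\tag{5.2}$$

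In (2.1) write $(s_1+s_2)^{-\theta}=s_2^{-\theta}(1+s_1/s_2)^{-\theta}$. This shows that for $A=A_p^{(\alpha,\theta)}$, the variable $\log(A/(1-A))$ has density

$$q^{-\theta/\alpha}(1+e^y)^{-\theta}\,k_{\alpha,\theta}\big(y-\alpha^{-1}\log(p/q)\big).\tag{5.3}$$

**Lemma 5.1.** *Suppose that $0<A<1$ almost surely and that the law of $A$ is in $\mathscr A_{\alpha,\theta}$. Then $\log(A/(1-A))$ has density $(1+e^y)^{-\theta}h(y)$, where $h$ is analytic in $|\Im y|<\pi\beta$ and $h(y)\ge Ce^{(\theta+\alpha)y}$ for $y\le0$.*

**Proof.** Write $k=k_{\alpha,\theta}$. By (5.2), the inversion integral

$$k(y)=\frac1{2\pi i}\int\mathcal M_{\alpha,\theta}(s)e^{-sy}\,ds$$

is analytic in the strip. Move the contour across the simple poles at $\alpha$ and $-\theta-\alpha$. This gives $k(y)\sim Ce^{-\alpha y}$ as $\Re y\to\infty$, and $k(y)\sim Ce^{(\theta+\alpha)y}$ as $\Re y\to-\infty$, uniformly in closed substrips. Since $k>0$ on $\mathbb R$, we get $|k(y+\zeta)|\le Ck(y)$ for all real $y$ and all $\zeta$ in a compact subset of the strip.

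Necessarily $0<\xi<1$ almost surely. By (5.3), $h(y)=\int k(y-x)\rho(dx)$ for a nonzero positive measure $\rho$, and $h$ is finite at some real point. The bound just proved makes $h$ analytic in the strip. Restricting $\rho$ to a bounded interval of positive mass gives the lower bound. ∎

### 5.2. The classification

**Theorem 5.1.** *Let $\alpha,\gamma,p\in(0,1)$, $\theta>-\alpha$ and $\eta>-\gamma$. Exclude the case in which simultaneously $p=1/2$, $\gamma>\alpha$ and $1/\gamma$ is an even integer.*

*(i) If $\alpha<1/2$, then (1.1) has a solution $\xi$ if and only if $\gamma\le\alpha$ and $\theta-\eta\in\mathbb N_0$.*

*(ii) If $\alpha\ge1/2$ and $\theta\ge1-2\alpha$, then (1.1) has a solution $\xi$ if and only if $\gamma\le\alpha$ and $\eta+\gamma\le\theta+\alpha$.*

*The law of $\xi$ is unique. In both ranges, the stated conditions characterize $(\alpha,\theta)\succ(\gamma,\eta)$ without exception.*

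**Proof.** Put $d=\theta-\eta$. Uniqueness and sufficiency in (i) were noted in Section 2.

For sufficiency in (ii), first let $\alpha>1/2$. If $d<0$, apply Proposition 4.1. If $d\in\mathbb N_0$, then (1.2) holds. Otherwise let $d'$ be the fractional part of $d$, so that $d'\le d<\theta+\alpha$. Proposition 4.2 and (1.2) give

$$(\alpha,\theta)\succ(\alpha,\theta-d')\succ(\gamma,\eta).$$

The case $\alpha=1/2$ follows by letting $\alpha\downarrow1/2$ with $\theta\ge0$, $\gamma$ and $\eta$ fixed.

For necessity, suppose that (1.1) holds. By (5.3), the function of Lemma 5.1 is

$$h(y)=C(1+e^y)^d\,k_{\gamma,\eta}(y-y_0),\qquad y_0=\gamma^{-1}\log(p/q).\tag{5.4}$$

Letting $y\to-\infty$ gives $\eta+\gamma\le\theta+\alpha$.

Suppose that $\gamma>\alpha$, so that $\omega=\pi(1/\gamma-1)<\pi\beta$. On the line $\Re s=-\eta/2$, the gamma factors in $\mathcal M_{\gamma,\eta}$ form conjugate pairs, so $\mathcal M_{\gamma,\eta}>0$ there. For $0\le v<\omega$,

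$$|k_{\gamma,\eta}(iv)|=\frac1{2\pi}\int_{\mathbb R}\mathcal M_{\gamma,\eta}(-\eta/2+it)\,e^{tv}\,dt.$$

As $v\uparrow\omega$ this tends to infinity, by (5.2) and $\eta(1/\gamma-1)>-1$.

Now continue (5.4) into the two halves $\Re y>0$ and $\Re y<0$ of the strip $|\Im y|<\omega$, and take moduli. By continuity,

$$|k_{\gamma,\eta}(iv)|=C\,|1+e^{y_0+iv}|^{-d}\,|h(y_0+iv)|$$

whenever $1+e^{y_0+iv}\ne0$. Since $h$ is bounded near $y_0+i\omega$, we must have $1+e^{y_0+i\omega}=0$. That is exactly the excluded case. Hence $\gamma\le\alpha$.

Finally let $\alpha<1/2$. Then $h$ and $k_{\gamma,\eta}(\cdot-y_0)$ are both analytic near $i\pi$, and neither vanishes identically. Comparing orders of vanishing in (5.4) as $y\to i\pi$ shows that $d$ is an integer. Since $d\ge\gamma-\alpha>-1$, we get $d\in\mathbb N_0$. ∎

Taking $\gamma=\theta=\alpha$ and $\eta=0$ gives the following.

**Corollary 5.1.** *The occupation time of a $p$-skewed Bessel process is distributed as that of a randomly skewed Bessel bridge of the same dimension if and only if the dimension is at most $1$.*

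### 5.3. Beta laws

The limit $\gamma\downarrow0$ of (1.2) yields the beta laws with $\theta-a-b\in\mathbb N_0$. For Bessel bridges, James (2006) draws the case $a+b=\alpha$ from Pitman (1999). Here the complete answer needs no restriction on $\theta$.

**Theorem 5.2.** *Let $0<\alpha<1$, $\theta>-\alpha$ and $a,b>0$.*

*(i) If $\alpha<1/2$, then $\mathrm{Beta}(a,b)\in\mathscr A_{\alpha,\theta}$ if and only if $\theta-a-b\in\mathbb N_0$.*

*(ii) If $\alpha\ge1/2$, then $\mathrm{Beta}(a,b)\in\mathscr A_{\alpha,\theta}$ if and only if $\max(a,b)\le\theta+\alpha$.*

**Proof.** In Lemma 5.1 we have $h(y)=Ce^{ay}(1+e^y)^{\theta-a-b}$. The lower bound forces $a\le\theta+\alpha$, and symmetry gives $b\le\theta+\alpha$. If $\alpha<1/2$, analyticity at $i\pi$ forces $\theta-a-b\in\mathbb N_0$.

For sufficiency when $a+b\le\theta$, let $\gamma\downarrow0$ in Theorem 5.1, with $\eta=a+b$ and $p=a/\eta$. This covers (i).

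There remains (ii) with $a+b>\theta$. By taking a limit we may assume $\alpha>1/2$. Lemma 3.1 shows that $s^{-1-\alpha}e^{-1/s}$ is a stable mixture. By Lemma 3.2, so is $s^{-1-c}e^{-1/s}$ for every $c\le\alpha$. Hence

$$F(s_1,s_2)=s_1^{-1-(b-\theta)}s_2^{-1-(a-\theta)}e^{-1/s_1-1/s_2}$$

is a stable mixture. In the variables $x_i=1/s_i$, the measure $(s_1+s_2)^{-\theta}F\,ds_1ds_2$ becomes

$$(x_1+x_2)^{-\theta}x_1^{b-1}x_2^{a-1}e^{-x_1-x_2}\,dx_1dx_2.$$

It is finite because $a+b>\theta$. After normalization, $s_1/(s_1+s_2)=x_2/(x_1+x_2)$ has the law $\mathrm{Beta}(a,b)$. Apply (2.2). ∎

**Remark.** The proof can give $\xi$ explicitly. Take $\alpha=\theta=a=b=1/2$. Then $s^{-1}e^{-1/s}=\int_{\mathbb R}f_{2\cosh u}(s)\,du$. So $\xi=\cosh u/(\cosh u+\cosh v)$, where $(u,v)$ has density proportional to $1/(\cosh u+\cosh v)$. The variables $(u\pm v)/2$ are then independent, and $2\xi-1$ is the product of their hyperbolic tangents. It follows that Lévy's arcsine law is the occupation law of a Brownian *bridge* with random skewness

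$$\xi=\tfrac12(1+\cos\Theta_1\cos\Theta_2),$$

where $\Theta_1,\Theta_2$ are independent and uniform on $(0,\pi)$.

**Remark.** The exclusion in Theorem 5.1 cannot be dropped. The law of $A^{(1/2,\eta)}_{1/2}$ is $\mathrm{Beta}(\eta+\frac12,\eta+\frac12)$. For $\alpha<1/2$ it lies in $\mathscr A_{\alpha,\theta}$ exactly when $\theta-2\eta-1\in\mathbb N_0$. This settles the excluded case for $\gamma=1/2$. We do not decide it for $\gamma=1/4,1/6,\dots$.

### 5.4. Sharpness of the range and of the number of rays

For a probability vector $\mathbf p=(p_0,\dots,p_n)$, let $\mathbf A_{\mathbf p}^{(\alpha,\theta)}=(A_0,\dots,A_n)$ be the vector of occupation times of $n+1$ rays. Its law is that of $(s_i/\sum_js_j)_i$ under the density $c_{\alpha,\theta}^{-1}(\sum_js_j)^{-\theta}\prod_jf_{p_j}(s_j)$.

**Proposition 5.1.** *Let $\alpha\ge1/2$, $\eta>-\alpha$ and $d=\theta-\eta\in(0,1)$.*

*(i) If $\theta<1-2\alpha$, then for all sufficiently small $p>0$ the law of $A_p^{(\alpha,\eta)}$ is not in $\mathscr A_{\alpha,\theta}$.*

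*(ii) For three rays and every $\theta$, there is a $\mathbf p$ such that $\mathbf A_{\mathbf p}^{(\alpha,\eta)}$ is not distributed as $\mathbf A^{(\alpha,\theta)}_{\boldsymbol\xi}$ for any random $\boldsymbol\xi$.*

**Proof.** Let $S_i$ be independent with densities $f_{p_i}$, and put $z_0=1$. Integrate $\mathbb E[S_1\cdots S_n\,e^{-u\sum z_iS_i}]$ against $u^{\theta+n-1}du$. For the vector $\mathbf A_{\mathbf p}^{(\alpha,\theta)}$ this gives

$$\mathbb E\Big[\frac{A_1\cdots A_n}{(\sum z_iA_i)^{\theta+n}}\Big]=C\Big(\sum_{i=0}^np_iz_i^\alpha\Big)^{-\theta/\alpha-n}\prod_{i=1}^np_iz_i^{\alpha-1},\tag{5.5}$$

with $C$ depending only on $\alpha,\theta,n$.

Let $\mathbf D$ be Dirichlet with parameters $(\eta+n\alpha,1-\alpha,\dots,1-\alpha)$. Then $\mathbb E[(\sum z_iD_i)^{-\eta-n}]=\prod_{i\ge1}z_i^{\alpha-1}$, and this transform determines finite measures on the simplex. Apply (5.5) with $\eta$ in place of $\theta$, and let $p_1,\dots,p_n\to0$. It follows that the law of $\mathbf A^{(\alpha,\eta)}_{\mathbf p}$, weighted by $\prod_{i\ge1}A_i/p_i$, converges weakly to a multiple of the law of $\mathbf D$.

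The change of variables $D_i'\propto z_iD_i$ in the Dirichlet integral gives, with $w_i=z_i^\alpha$,

$$\prod_{i\ge1}z_i^{1-\alpha}\;\mathbb E\Big[\Big(\sum z_iD_i\Big)^{-\theta-n}\Big]=\mathbb E\Big[\Big(D_0+\sum_{i\ge1}D_iw_i^{-1/\alpha}\Big)^d\Big]=:\Phi(\mathbf w).$$

Suppose that a representing $\boldsymbol\xi$ exists along some sequence with $p_1,\dots,p_n\to0$. By (5.5), $\Phi$ is then a pointwise limit of positive multiples of

$$\mathbb E\Big[\xi_1\cdots\xi_n\Big(\xi_0+\sum_{i\ge1}\xi_iw_i\Big)^{-\theta/\alpha-n}\Big].\tag{5.6}$$

For $n=2$, the functions (5.6) have nonnegative mixed second differences. But $\partial_1\partial_2\Phi$ has the sign of $d(d-1)<0$. This proves (ii).

Now take $n=1$ and $\theta<1-2\alpha$. Evaluating at $w=1$ bounds the total masses in (5.6). By weak compactness,

$$\Phi(w)=\int_{[0,1]}(1-t+tw)^{-\theta/\alpha-1}\chi(dt)$$

for a finite positive measure $\chi$. Hence

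$$H(x)=x^{-\theta/\alpha-1}\big[\Phi(1/x)-\Phi(\infty)\big]=\int_{(0,1]}\big(t+(1-t)x\big)^{-\theta/\alpha-1}\chi(dt)$$

is convex and nonincreasing. On the other hand, with $\varepsilon=x^{1/\alpha}$, the density of $D_0/D_1$ gives

$$H(x)=C\varepsilon^{-\theta-\alpha}\int_0^\infty\big[(u+\varepsilon)^d-u^d\big]u^{\eta+\alpha-1}(1+u)^{-\theta-1}\,du.$$

Without its last factor the integral equals $C\varepsilon^{\theta+\alpha}$, since $\theta+\alpha<1$. Dropping that factor changes the integral by at most

$$d\,\varepsilon\int_0^\infty u^{\theta+\alpha-2}\big[1-(1+u)^{-\theta-1}\big]du=O(\varepsilon).$$

So as $x\downarrow0$,

$$H(x)=H(0+)+O\big(x^{(1-\theta-\alpha)/\alpha}\big)=H(0+)+o(x).$$

A convex nonincreasing function with this property is constant. But $H>0$, and $H(x)=O(x^{(d-\theta-\alpha)/\alpha})\to0$ as $x\to\infty$. This contradiction proves (i). ∎

**Remark.** Statement (i) shows that the criterion (1.3) fails for every $\theta\in(-\alpha,1-2\alpha)$. For such $\theta$, our proofs still give the criterion when $\eta\ge\theta$; we do not classify the pairs with $\eta<\theta$ and $\gamma<\alpha$. An independent coagulation would supply $\boldsymbol\xi$ for any number of rays, by colouring the merged blocks. Statement (ii) therefore shows that Proposition 4.2 does not come from one.

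## 6. The orders of Lamperti variables as Dirichlet means

A variable $M\ge0$ is a Dirichlet mean of order $t>0$ if there is a probability measure $H$ on $[0,\infty)$ such that

$$\mathbb E[(1+\lambda M)^{-t}]=\exp\Big(-t\int\log(1+\lambda x)\,H(dx)\Big),\qquad\lambda>0.\tag{6.1}$$

Theorem 4.1 of James (2006) shows that $X_{\alpha,\theta}$ has order $\theta$ when $\theta>0$, and that $X_{\alpha,0}$ has order $1$. Proposition 2.1 of James (2010a) gives the order $1+\theta$ for all $\theta>-\alpha$. The positive statements below follow quickly from known theorems. The new point is that $1+\theta$ is maximal when $\alpha>1/2$.

**Theorem 6.1.** *Let $0<\alpha<1$, $\theta>-\alpha$ and $t>0$. Then $X_{\alpha,\theta}$ is a Dirichlet mean of order $t$ if and only if $\alpha\le1/2$ or $t\le1+\theta$.*

**Proof.** Property (6.1) is equivalent to each of the following, where GGC stands for generalized gamma convolution.

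- (a) $G_tM$ is a GGC.
- (b) $x^{t-1}e^{-x}\,\mathbb E[e^{-xM}]$ is a multiple of a GGC density.

In (a) the Laplace transform is the left side of (6.1). It is at least $C\lambda^{-t}$ for large $\lambda$, so there is no drift and the Thorin mass is at most $t$. The missing mass becomes an atom of $H$ at $0$. In (b) the Laplace transform is $\Gamma(t)\,\mathbb E[(1+\lambda+M)^{-t}]$. It is finite for $\lambda>-1$ and is of order $\lambda^{-t}$ at infinity. So there is no drift, and the Thorin measure has mass $t$ and is carried by rates at least $1$.

Theorem 6.2.4 of Bondesson (1992) states that if $f$ is a GGC density, $r\ge0$ and $x^{-r}f(x)$ is integrable, then $x^{-r}f(x)$ is a multiple of a GGC density. By (b), a Dirichlet mean of some order has every smaller order. This also follows from (a) and the closure of Dirichlet means of a fixed order under products, due to Mergny (2026). Hence all orders $t\le1+\theta$ occur.

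For $\alpha\le1/2$, the density of $S_\alpha$ is hyperbolically completely monotone (Bosch and Simon, 2016). That class contains the gamma laws, is closed under polynomial tilting, products and quotients, and consists of GGCs (Bondesson, 1992, Section 5.1). So (a) holds for every $t$.

Let $\alpha>1/2$. It is enough to exclude $t=\theta+r$ with $1<r<2\alpha$. On a line with $0<\Re s<\theta+\alpha$,

$$\mathbb E[(1+\lambda X_{\alpha,\theta})^{-t}]=\frac1{2\pi i}\int\frac{\Gamma(s)\Gamma(t-s)}{\Gamma(t)}\,\mathcal M_{\alpha,\theta}(-s)\,\lambda^{-s}\,ds.$$

Move the line to the right, across the poles at $\theta+\alpha$ and $t$ but not the one at $\theta+2\alpha$. As $\lambda\to\infty$,

$$\lambda^{\theta+\alpha}\,\mathbb E[(1+\lambda X_{\alpha,\theta})^{-t}]=C+\mathcal M_{\alpha,\theta}(-t)\,\lambda^{\alpha-r}+o(\lambda^{\alpha-r}).\tag{6.2}$$

By (5.1), $\mathcal M_{\alpha,\theta}(-t)$ has the sign of $\Gamma(1-r/\alpha)/\Gamma(1-r)$. Both arguments lie in $(-1,0)$, so this is positive. The left side of (6.2) therefore eventually exceeds its limit.

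If (6.1) held, the rate of decay would force $tH((0,\infty))=\theta+\alpha$. The left side of (6.2) would then equal

$$\exp\Big(-t\int_{(0,\infty)}\log(\lambda^{-1}+x)\,H(dx)\Big),$$

which increases in $\lambda$. This is a contradiction. ∎
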